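\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Uqg}{U_q(\mathfrak{g})}
\newcommand{\Cqg}{\mathbb{C}_q[G]}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

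\begin{document}

\title[Hunt's formula from invariant projections]{Lévy processes on $q$-deformed groups and flag manifolds: Hunt's formula from invariant projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Lévy processes on the $q$-deformation of any compact connected semisimple Lie group, by means of an analogue of Hunt's formula.
In particular every generating functional has a Lévy--Khintchine decomposition, which had been established in type $A$.
The main tool is a family of invariant projections with scalar twisted trace.
The same method classifies the equivariant Markov semigroups on the quotients by quantized Poisson--Lie subgroups.
On quantum flag manifolds we find one basic Gaussian semigroup for each simple root outside the Levi factor.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the Lévy processes on the quantized coordinate ring $\Cqg$ of a compact semisimple Lie group $G$, with $0 < q < 1$.
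Such a process is determined by its \emph{generating functional}, the derivative at time zero of a convolution semigroup of states.
We will list all of these functionals.
In the statement below, $h$ is an explicit positive element playing the role of the squared distance from the identity, and $\Theta(x)$ is obtained from $x$ by subtracting its first order Taylor polynomial at the counit.

\begin{theorem*}
The generating functionals on $\Cqg$ are exactly the functionals
\[
\psi(x) = \psi_T(x) + \lim_{s \to 0^+} \mu \big( (h + s)^{-1/2} \, \Theta(x) \, (h + s)^{-1/2} \big),
\]
where $\psi_T$ generates a Brownian motion with drift on the maximal torus $T$, possibly degenerate, and $\mu$ is a positive functional on the $C^*$-completion of $\Cqg$ with no atom at the counit.
Both $\psi_T$ and $\mu$ are uniquely determined by $\psi$.
\end{theorem*}

This is a special case of Theorem \ref{thm:hunt}, which covers the quantizations of $G/H$ for all closed Poisson--Lie subgroups $H$.
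There the formula classifies the equivariant Markov semigroups, and further Gaussian terms can appear.
For the quantum full flag manifold they form a simplicial cone of dimension $\mathrm{rank}(\mathfrak{g})$.

We now describe the history of the problem.
By a theorem of Hunt \cite{hunt}, the generator of a Lévy process on a Lie group or homogeneous space is the sum of a drift, a diffusion and an integral against a jump measure.
Schürmann \cite{sch} developed the theory of Lévy processes on $*$-bialgebras, where a basic question is whether a generating functional splits into a Gaussian part and a purely non-Gaussian one.
Such a splitting is called a \emph{Lévy--Khintchine decomposition}.
Franz, Gerhold and Thom \cite{fgt} related the question to the second Hochschild homology and showed that the answer can be negative.
It is negative also for free unitary and orthogonal quantum groups of Kac type \cite{dfks}.

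For $q$-deformations, Hunt's formula was obtained by Schürmann and Skeide for $SU_q(2)$ \cite{ss}, and by Franz, Kula, Lindsay and Skeide for $SU_q(N)$ and $U_q(N)$ \cite{fkls}.
The latter proof uses the defining relations of these algebras and the chain of subgroups $SU_q(2) \subset \cdots \subset SU_q(N)$.
For general $G$ it is known that the Gaussian functionals live on the torus \cite{ffs}.
As far as we know, the decomposition and the description of the jump part have remained open in the other types.
A general framework for Markov semigroups on quantum homogeneous spaces is given in \cite{dfw}, where the classical, half-liberated and free spheres are treated.

From \cite{ss, fkls} we keep the strategy of approximating cocycles by coboundaries.
To carry it out in all types we use the idea of Matassa \cite{mat}, which was introduced to study twisted Hochschild homology.
He builds invariant projections out of matrix coefficients, notes that their twisted traces are scalars, and tests the resulting $2$-cycles against the derivations at the counit given by the generators $E_i$ and $F_i$.
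Here these projections serve three purposes.
They provide the element $h$.
Their diagonal entries cut any representation into finitely many pieces on which cocycles can be approximated, the key step being a comparison of the twisted trace with the ordinary one.
Finally, the $2$-cycles give exactly the constraints on the covariance of an invariant Gaussian functional on a flag manifold.

The plan is the following.
Section \ref{sec:notation} sets up the algebras we work with.
Section \ref{sec:generating} relates generating functionals to cocycles and to Markov semigroups.
Section \ref{sec:projections} introduces the projections and uses them to decompose representations.
In Section \ref{sec:gaussian} we compute the cotangent space at the counit and classify the Gaussian functionals.
In Section \ref{sec:cocycles} we prove the approximation theorem for cocycles, and in Section \ref{sec:hunt} we deduce Hunt's formula.
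Section \ref{sec:examples} spells out the result for groups and for flag manifolds.

\section{Notations and conventions}
\label{sec:notation}

In this section we introduce the algebras to be studied and state the results about them which we take from the literature.

\subsection{Quantized coordinate rings}

Let $\mathfrak{g}$ be a complex semisimple Lie algebra and $G$ the corresponding simply connected compact group.
We write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $\rho$ for their sum $\sum_i \omega_i$ and $P$ for the weight lattice.
Fix $0 < q < 1$ and put $q_i = q^{(\alpha_i, \alpha_i)/2}$.
Our conventions for $\Uqg$ are those of \cite{klsc, mat}, so that
\begin{gather*}
K_i E_j K_i^{-1} = q^{(\alpha_i, \alpha_j)} E_j, \quad
K_i F_j K_i^{-1} = q^{-(\alpha_i, \alpha_j)} F_j, \quad
[E_i, F_j] = \delta_{ij} \frac{K_i - K_i^{-1}}{q_i - q_i^{-1}}, \\
\Delta(E_i) = E_i \otimes K_i + 1 \otimes E_i, \quad
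\Delta(F_i) = F_i \otimes 1 + K_i^{-1} \otimes F_i, \quad
E_i^* = K_i F_i, \quad K_i^* = K_i.
\end{gather*}

Let $A = \Cqg$ be the Hopf $*$-algebra of matrix coefficients of finite-dimensional modules of type $1$, and let $\bar{A}$ be its universal $C^*$-algebra.
Positive functionals on $A$ extend to $\bar{A}$.
The algebra $A$ is Noetherian, see \cite[Proposition 9.2.2]{jos} and \cite[Chapter I.8]{bg}.
The counit is $\eps(x) = x(1)$, and $\Uqg$ acts by $(X \triangleright x)(Y) = x(YX)$ and $(x \triangleleft X)(Y) = x(XY)$.
The involution satisfies
\begin{equation}
\label{eq:star}
x^*(E_i) = -\overline{x(F_i)}, \quad
x^*(F_i) = -\overline{x(E_i)}, \quad
x^*(F_i E_i) = \overline{x(E_i F_i)}.
\end{equation}

Given an orthonormal basis $\{v_k\}$ of a unitary module, with dual basis $\{f^k\}$, the elements $u^k_l(X) = f^k(X v_l)$ form a unitary matrix.
If the $v_k$ have weights $\lambda_k$, we say that $u^k_l$ has \emph{row weight} $\lambda_k$ and \emph{column weight} $\lambda_l$.
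This defines a grading of $A$ by $P \times P$, and the word homogeneous will refer to it.
The involution changes the sign of both weights.
The counit vanishes on a homogeneous element unless its two weights agree.

\subsection{Quantum homogeneous spaces}

Let $S$ be a proper subset of the simple roots, identified with a set of indices.
Let $U_S$ be the algebra generated by $E_i, F_i, K_i^{\pm 1}$ with $i \in S$, and let $P^S = \bigoplus_{j \notin S} \mathbb{Z} \omega_j$.
For $\gamma \in P^S$ we denote by $\cE_\gamma$ the space of elements of column weight $\gamma$ which are invariant for the left action of $U_S$.

\begin{notation}
We fix a subgroup $\Gamma \subseteq P^S$ and consider the $*$-algebras
\[
B := \bigoplus_{\gamma \in \Gamma} \cE_\gamma, \qquad B_0 := \cE_0.
\]
The kernels of $\eps$ on $B$ and $B_0$ are denoted by $\m$ and $\m_0$.
The closure of $B$ in $\bar{A}$ is denoted by $\bar{B}$.
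\end{notation}

The pairs $(S, \Gamma)$ label the closed Poisson--Lie subgroups $H \subsetneq G$, and $B = \mathbb{C}_q[G/H]$ is the algebra of invariants for the corresponding quantum subgroup \cite{nt}.
For $S = \emptyset$ and $\Gamma = P$ we get $B = A$.
The algebra $B_0 = \mathbb{C}_q[G/L_S]$ is a quantum flag manifold.
In all cases $\Delta(B) \subseteq A \otimes B$.

A vector in a module is $H$-invariant if it is $U_S$-invariant and its weights lie in $\Gamma$.
The Haar state of the quantum subgroup gives an idempotent state $\varphi_H$ on $A$, which acts in every module as the projection onto the $H$-invariant vectors.
We obtain two commuting conditional expectations
\[
\bE := (\id \otimes \varphi_H) \Delta, \qquad \bE' := (\varphi_H \otimes \id) \Delta,
\]
both of which extend to $\bar{A}$.
The first has range $B$ and satisfies $\eps \circ \bE = \varphi_H$.
As $\bE(\mathfrak{a} A) = \mathfrak{a}$ for every right ideal $\mathfrak{a}$ of $B$, the algebra $B$ is right Noetherian.

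The second is the projection onto the $H$-invariants for the action $\triangleleft$.
It preserves each $\cE_\gamma$.
It also preserves each power $\m^n$, because $\m$ is stable under the right action of $U_S$ and is graded by row weights modulo $\Gamma$.
We call a functional $\psi$ on $B$ \emph{invariant} if $\psi \circ \bE' = \psi$.
Equivalently, $\psi$ is invariant for the right action of $U_S$ and vanishes on the elements with row weight outside $\Gamma$.
When $B = A$ this condition is empty.

\section{Generating functionals and Markov semigroups}
\label{sec:generating}

In this section we recall the notions of generating functional and cocycle, and explain why the invariant generating functionals are the objects to classify.

\subsection{Positivity}

We first compare positivity in $B$ with positivity in $A$.

\begin{lemma}
\label{lem:squares}
1) For every $x \in A$ there are finitely many $y_i \in B$ such that $\bE(x^* x) = \sum_i y_i^* y_i$.

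2) Every unital $*$-representation of $B$ on a pre-Hilbert space is by bounded operators and extends to $\bar{B}$.
\end{lemma}

\begin{proof}
1) Suppose $x \neq 0$ and let $V = \Uqg \triangleright x^*$.
Choose an invariant inner product on $V$ and an orthonormal basis $\{w_k\}$ with $w_1 = x^*$.
Then $\Delta(w_l) = \sum_k w_k \otimes u^k_l$, so that
\[
\bE(x^* x) = \sum_{k, l} c^k_l w_k w_l^*, \qquad c^k_l = \varphi_H(u^k_1 u^{l*}_1).
\]
The matrix $c$ is positive.
The vector $\sum_{k, l} c^k_l w_k \otimes f^l$ is the $H$-invariant part of $w_1 \otimes f^1 \in V \otimes V^*$, which means that $c$ commutes with the action of $H$ on $V$.
The same is then true of $d = c^{1/2}$.
Therefore the elements $y_i = \sum_{k, l} d^k_l u^i_k w_l^*$ belong to $B$, and unitarity of $u$ gives $\sum_i y_i^* y_i = \sum_{k, l} c^k_l w_k w_l^*$.

2) For any vector $\xi$ the functional $x \mapsto \langle \xi, \pi(\bE(x)) \xi \rangle$ is positive on $A$ by 1), hence extends to $\bar{A}$.
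Evaluating it at $y^* y$ with $y \in B$ gives $\| \pi(y) \xi \| \leq \|y\| \|\xi\|$.
\end{proof}

\subsection{Generating functionals and cocycles}

The following terminology goes back to \cite{sch}.

\begin{definition}
A \emph{generating functional} is a Hermitian functional $\psi$ on $B$ with $\psi(1) = 0$ and $\psi(x^* x) \geq 0$ for $x \in \m$.
It is \emph{Gaussian} if it vanishes on $\m^3$.
A \emph{cocycle} for a representation $\pi$ of $\bar{B}$ on a Hilbert space $\cH$ is a linear map $\eta : B \to \cH$ with
\[
\eta(x y) = \pi(x) \eta(y) + \eta(x) \eps(y).
\]
It is \emph{approximately inner} if there is a sequence $\xi_n \in \cH$ such that $\pi(x) \xi_n \to \eta(x)$ for all $x \in \m$.
\end{definition}

Let $\psi$ be a generating functional and complete $\m$ with respect to the form $\psi(x^* y)$.
By Lemma \ref{lem:squares}, left multiplication defines a representation $\pi$ of $\bar{B}$.
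The class $\eta(x)$ of $x - \eps(x)$ defines a cocycle, and
\begin{equation}
\label{eq:triple}
\psi(x^* y) = \langle \eta(x), \eta(y) \rangle, \qquad x, y \in \m.
\end{equation}
For any representation we write $\cH_0$ for the space of vectors killed by $\m$.
We say that $\psi$ is \emph{purely non-Gaussian} if $\cH_0 = 0$ for the representation just constructed.

\subsection{Markov semigroups}

An \emph{equivariant Markov semigroup} on $\bar{B}$ is a strongly continuous semigroup $(T_t)_{t \geq 0}$ of unital completely positive maps with $T_0 = \id$ and $\Delta \circ T_t = (\id \otimes T_t) \Delta$.
For $B = A$ these are the transition semigroups of Lévy processes.
The next result is a version of Schürmann's Schoenberg correspondence \cite{sch}, compare also \cite{dfw}.
We include the argument, since our convolution semigroups start at $\varphi_H$ rather than at $\eps$.

\begin{proposition}
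\label{prop:markov}
The formula $\psi = \frac{d}{dt} \big|_{t = 0} \, \eps \circ T_t$ gives a bijection between equivariant Markov semigroups on $\bar{B}$ and invariant generating functionals on $B$.
On $B$, the generator of the semigroup is $(\id \otimes \psi) \Delta$.
\end{proposition}

\begin{proof}
An equivariant semigroup preserves the isotypic components of $\bar{B}$, which are finite-dimensional and span $B$.
So the derivative exists on $B$.
The states $\phi_t = \eps \circ T_t$ satisfy $T_t = (\id \otimes \phi_t) \Delta$ and $\phi_t \circ \bE' = \varphi_H \circ T_t = \phi_t$.
Hence $\psi$ is an invariant generating functional, and it determines the semigroup as stated.

Conversely, given $\psi$, put $\tilde{\psi} = \psi \circ \bE$.
For the convolution product we have $\varphi_H * \tilde{\psi} = \tilde{\psi} = \tilde{\psi} * \varphi_H$.
It is enough to show that the functionals $\phi_t = \varphi_H * \exp_*(t \tilde{\psi})$ are positive on $A$, since then the maps $(\id \otimes \phi_t) \Delta$ restrict to the required semigroup on $\bar{B}$.

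Fix a finite-dimensional subcoalgebra of $A$.
The sesquilinear forms on it are an algebra under convolution, and products of positive semidefinite forms are positive semidefinite.
The map sending a functional $\phi$ to the form $[\phi](x, y) = \phi(x^* y)$ is multiplicative.
If $\varphi_H(x^* x) = 0$, the elements $y_i$ of Lemma \ref{lem:squares} lie in $\m$, and so $\tilde{\psi}(x^* x) \geq 0$.
Thus the Hermitian form $[\tilde{\psi}]$ is non-negative on the null space of $[\varphi_H]$.
It follows that, for any positive definite form $R$, the form $[\varphi_H] + \frac{t}{n} ([\tilde{\psi}] + R)$ is positive for large $n$.
Multiply it on both sides by $[\varphi_H]$ and take the $n$-th power.
Letting $n \to \infty$ and then $R \to 0$ we get $[\phi_t] \geq 0$.
\end{proof}

\section{Invariant projections}
\label{sec:projections}

In this section we consider the projections of \cite{mat} attached to highest weight vectors.
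We use them to define the element $h$ and to decompose the representations of $B$.

\subsection{Highest weight projections}

Let $\Lambda \in P^S$ be dominant.
Choose an orthonormal weight basis $v_1, \dots, v_N$ of the irreducible module $V(\Lambda)$, ordered so that $\lambda_l < \lambda_k$ implies $l > k$.
In particular $\lambda_1 = \Lambda$.

\begin{notation}
We put $z_k := u^k_1 \in \cE_\Lambda$ and $\kappa_k := q^{(2\rho, \lambda_k - \Lambda)}$.
The matrix $\Q = \Q(\Lambda)$ over $B_0$ and the element $h_\Lambda$ are defined by
\[
\Q^k_l := z_k z_l^*, \qquad h_\Lambda := 1 - \Q^1_1.
\]
\end{notation}

Observe that $\kappa_1 = 1$ and $\kappa_k > 1$ for $k > 1$, and that $\eps(z_k) = \delta_{k1}$.
By \cite[Lemma 3.1]{mat} we have
\begin{equation}
\label{eq:trace}
\sum_k z_k^* z_k = 1, \qquad \sum_k \kappa_k z_k z_k^* = 1.
\end{equation}
The first identity shows that $\Q$ is a self-adjoint projection, and the second says that its twisted trace is a scalar.
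They give two expressions involving $h_\Lambda$, namely
\begin{equation}
\label{eq:two}
h_\Lambda - h_\Lambda^2 = \sum_{k > 1} \Q^1_k \Q^k_1, \qquad
h_\Lambda = \sum_{k > 1} \sum_l \kappa_k \Q^k_l \Q^l_k.
\end{equation}
In particular $h_\Lambda$ is a sum of elements $y^* y$ with $y \in \m_0$.

\begin{lemma}
\label{lem:products}
Let $\gamma \in P^S$, $x \in \cE_\gamma$ and $y \in \cE_{-\gamma}$.
If $\eps(x) = \eps(y) = 0$ then $x y \in \m_0^2$.
\end{lemma}

\begin{proof}
The set of $\gamma$ with $1 \in \cE_{-\gamma} \cE_\gamma$ is closed under addition.
By \eqref{eq:trace} it contains the dominant and antidominant elements of $P^S$, so it is all of $P^S$.
Now insert such an expression for $1$ between $x$ and $y$.
\end{proof}

We write $\Lambda_S = \sum_{j \notin S} \omega_j$.
We will use the fact that the entries of $\Q(\Lambda_S)$ generate the algebra $B_0$, see \cite[Proposition 3.2]{hk} and also \cite{sto}.

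\subsection{The distance from the counit}

For each $\gamma \in \Gamma$ choose dominant weights $\Lambda, \Lambda' \in P^S$ with $\gamma = \Lambda - \Lambda'$, and set $e_\gamma := z_1(\Lambda) z_1(\Lambda')^*$.
Both weights of $e_\gamma$ are equal to $\gamma$, it is invariant under both actions of $U_S$, and we have $\eps(e_\gamma) = 1$ and $\| e_\gamma \| \leq 1$.

Sending $x \in \cE_\gamma$ to $\eps(x)$ times the group element $\gamma$ defines a surjective $*$-homomorphism $B \to \mathbb{C}[\Gamma]$.
Let $\mathfrak{j}$ be its kernel.
For $y \in \mathfrak{j} \cap \cE_\gamma$ we can write
\begin{equation}
\label{eq:j}
y = (y e_\gamma^*) e_\gamma + y (1 - e_\gamma^* e_\gamma),
\end{equation}
which shows that $\mathfrak{j}$ is the ideal generated by $\m_0$.

\begin{notation}
We fix a basis $\gamma_1, \dots, \gamma_d$ of $\Gamma$ and define
\[
h := h_{\Lambda_S} + \sum_{a = 1}^d (1 - e_{\gamma_a})^* (1 - e_{\gamma_a}).
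\]
\end{notation}

This element is fixed by $\bE'$ and is a sum of elements $y^* y$ with $y \in \m$.

\begin{proposition}
\label{prop:domination}
For every $x \in \m$ there is a constant $C$ such that $x^* x \leq C h$ in $\bar{B}$.
In particular $\ker \pi(h) = \cH_0$ in any representation.
\end{proposition}

\begin{proof}
The elements of $B$ satisfying such an inequality form a left ideal $\mathcal{D}$.
Let $\mathcal{C}$ be the space of all $x \in B$ with $x - \eps(x) \in \mathcal{D}$.
The identity
\[
x y - \eps(x y) = x (y - \eps(y)) + \eps(y) (x - \eps(x))
\]
shows that $\mathcal{C}$ is a subalgebra.
It also shows that $x \in \mathcal{C}$ whenever $x y \in \mathcal{C}$ for some $y \in \mathcal{C}$ with $\eps(y) = 1$.

By \eqref{eq:two} and $0 \leq h_{\Lambda_S} \leq 1$, all entries of $\Q(\Lambda_S)$ are in $\mathcal{C}$.
Hence $B_0 \subseteq \mathcal{C}$.
Clearly $e_{\gamma_a} \in \mathcal{C}$, and then $e_{\gamma_a}^* \in \mathcal{C}$ because $e_{\gamma_a}^* e_{\gamma_a} \in B_0$.
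Finally, any $x \in \cE_\gamma$ is brought into $B_0$ by multiplying on the right with a monomial in these elements.
Therefore $\mathcal{C} = B$.
\end{proof}

\subsection{Decomposition of representations}

In this subsection we take $\Lambda = \Lambda_S$ and write $p_k = \Q^k_k$.
Let $I_k$ be the $*$-ideal of $A$ generated by the $z_l$ with $l > k$, and put $\mathfrak{i}_k = I_k \cap B$.
We have $\mathfrak{i}_N = 0$ and $\m_0 \subseteq \mathfrak{i}_1 \subseteq \m$.

Suppose $x \in A$ has row weight $\beta$ and column weight $\gamma$.
The $R$-matrix gives the standard commutation relation
\[
x z_k - q^{(\lambda_k, \beta) - (\Lambda, \gamma)} z_k x \in \sum_{\lambda_l < \lambda_k} z_l A,
\]
see \cite[Section 9.1]{jos} or \cite[Chapter I.8]{bg}, up to conventions.
Applying it to $x^*$ and taking adjoints, we find that $z_k^*$ commutes with $x$ up to the same factor modulo $I_k$.
Two consequences are
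\begin{gather}
\label{eq:ideal}
I_{k - 1} = I_k + A z_k + A z_k^*, \\
\label{eq:normal}
x p_k - \theta_k(x) \, p_k x \in I_k, \qquad \theta_k(x) := q^{2 (\lambda_k, \beta) - 2 (\Lambda, \gamma)}.
\end{gather}
Splitting a representation according to the kernels of such elements is a technique of Soibelman \cite{soi}.
We need it in the following form.

\begin{proposition}
\label{prop:decomposition}
Any representation $(\pi, \cH)$ of $\bar{B}$ is an orthogonal sum of subrepresentations $\cH_0 \oplus \cH_1 \oplus \cdots \oplus \cH_N$, where:

1) on $\cH_1$ the ideal $\mathfrak{j}$ acts by zero and $\pi(h)$ is injective,

2) on $\cH_k$ with $k \geq 2$ the ideal $\mathfrak{i}_k$ acts by zero and $\pi(p_k)$ is injective,

3) for $k \geq 2$ there is no non-zero finite-dimensional invariant subspace in $\cH_k$.
\end{proposition}

\begin{proof}
For $k \geq 1$ let $\mathcal{N}_k$ be the space of vectors killed by $\mathfrak{i}_k$, and put $\mathcal{N}_0 = \cH_0$.
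These closed invariant subspaces increase to $\mathcal{N}_N = \cH$.
We set $\cH_k = \mathcal{N}_k \ominus \mathcal{N}_{k - 1}$.

1) This follows from $\mathfrak{j} \subseteq \mathfrak{i}_1$ and Proposition \ref{prop:domination}.

2) We must show that a vector $\xi \in \mathcal{N}_k$ with $\pi(p_k) \xi = 0$ lies in $\mathcal{N}_{k - 1}$.
Consider the positive functional $\phi(x) = \langle \xi, \pi(\bE(x)) \xi \rangle$ on $A$ and the left ideal $L = \{ x : \phi(x^* x) = 0 \}$, on which $\phi$ vanishes.
For $l \geq k$ we have $\phi(p_l) = 0$, that is $z_l^* \in L$.
Suppose $I_l \subseteq L$ for some $l \geq k$.
As $z_l^* z_l$ is a multiple of $p_l$ modulo $I_l$, we get $z_l \in L$, and then $I_{l - 1} \subseteq L$ by \eqref{eq:ideal}.
Starting from $I_N = 0$ we arrive at $I_{k - 1} \subseteq L$.
Hence $\mathfrak{i}_{k - 1}$ kills $\xi$.

3) Let $W \subseteq \cH_k$ be a finite-dimensional invariant subspace and let $t_l \geq 0$ be the trace of $\pi(p_l)$ on $W$.
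The projection $\pi(\Q)$ on $\mathbb{C}^N \otimes W$ has the invertible diagonal block $\pi(p_k)$, so its rank is at least $\dim W$.
Comparing with the twisted trace \eqref{eq:trace} we obtain
\[
\sum_l t_l = \mathrm{rank} \, \pi(\Q) \geq \dim W = \sum_l \kappa_l t_l.
\]
Since $\kappa_1 = 1$ and $\kappa_l > 1$ for $l > 1$, this forces $t_k = 0$.
Therefore $W = 0$.
\end{proof}

\section{Gaussian functionals}
\label{sec:gaussian}

In this section we determine the invariant Gaussian functionals.
This requires knowing the flag manifold to second order at the counit.

\subsection{The cotangent space}

Consider the finite-dimensional space $\Omega = \m_0 / \m_0^2$.
It is graded by row weights and is a right $U_S$-module.
For $j \notin S$ we write $\Omega_j$ and $\bar{\Omega}_j$ for the parts with weights in $-\alpha_j + \mathbb{Z} S$ and $\alpha_j + \mathbb{Z} S$, respectively.
They are exchanged by the involution.

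\begin{proposition}
\label{prop:cotangent}
1) We have $\Omega = \bigoplus_{j \notin S} (\Omega_j \oplus \bar{\Omega}_j)$, and each of the modules $\Omega_j$, $\bar{\Omega}_j$ is irreducible.

2) If the class of $x \in \m_0$ lies in $\Omega_j \oplus \bar{\Omega}_j$, then $e_\gamma x e_\gamma^* - q^{-(\gamma, \alpha_j)} x \in \m_0^2$ for all $\gamma \in \Gamma$.
\end{proposition}

\begin{proof}
1) We work with the dual of $\Omega$, which consists of the derivations $\delta : B_0 \to \mathbb{C}$ at $\eps$.
It is a left module via $(X \delta)(x) = \delta(x \triangleleft X)$, and $\delta$ has weight $\beta$ if it is supported on the elements of row weight $\beta$.
Take $\Lambda = \Lambda_S$ and $V = V(\Lambda)$.
The elements $h_\Lambda$ and $\Q^k_l$ with $k, l > 1$ lie in $\m_0^2$.
So a derivation is determined by its values on $\Q^k_1$ and $\Q^1_k$ with $k > 1$.
These have weights $\lambda_k - \Lambda$ and $\Lambda - \lambda_k$, each of which involves a simple root outside $S$.
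Thus the derivations split into two submodules, with negative and with positive weights.
They are exchanged by the conjugation $\bar{\delta}(x) = \overline{\delta(x^*)}$, and we consider the negative one.

For $j \notin S$, evaluation at $F_j$ is a non-zero derivation of weight $-\alpha_j$, as in \cite[Lemma 5.4]{mat}.
It is killed by the $E_i$ with $i \in S$.
It spans its weight space, because the weight $\Lambda - \alpha_j$ has multiplicity one in $V$.
By complete reducibility it remains to prove the following: if $\delta$ has weight $-\beta$, where $\beta > 0$ is not a simple root, and $E_i \delta = 0$ for $i \in S$, then $\delta = 0$.
Equivalently, we must show the vanishing of
\[
w := \sum_k \delta(\Q^k_1) v_k.
\]
This vector has weight $\Lambda - \beta$, so it suffices to check that all the $E_i$ kill it.
For $i \in S$ we have $f^k(E_i w) = (E_i \delta)(\Q^k_1) = 0$, since $z_1^*$ is invariant under the right action of $U_S$.

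To treat the other indices we introduce
\[
w' := \sum_{k, l} \delta(z_k z_l z_1^* z_1^*) \, v_k \otimes v_l \in V \otimes V.
\]
If $\sum c_{kl} f^k \otimes f^l$ vanishes on the submodule generated by $v_1 \otimes v_1$, then $\sum c_{kl} z_k z_l = 0$.
Hence $w'$ lies in this submodule, and $w' = Y (v_1 \otimes v_1)$ for some linear combination $Y$ of monomials in the $F_i$ of weight $-\beta$.
By Lemma \ref{lem:products}, for $k, l > 1$ we have
\[
z_k z_l z_1^* z_1^* \in \m_0^2, \qquad \Q^k_1 - z_k z_1 z_1^* z_1^* = z_k h_\Lambda z_1^* \in \m_0^2.
\]
The first relation says that $w'$ has no component along $v_k \otimes v_l$ with $k, l > 1$.
The second says that its component in $V \otimes v_1$ is $w \otimes v_1$, so that $w = Y v_1$.

Fix $j \notin S$.
Let $Y^\pm$ be the sum of all the terms obtained from $Y$ by replacing one letter $F_j$ with $K_j^{\pm 1}$.
Then $[E_j, Y] = (Y^+ - Y^-)/(q_j - q_j^{-1})$, compare \cite[Proposition 3.1.6]{lus}.
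From the coproduct we see that the component of $w'$ in $V \otimes F_j v_1$ is $Y^- v_1 \otimes F_j v_1$, while its component in $F_j v_1 \otimes V$ is a non-zero multiple of $F_j v_1 \otimes Y^+ v_1$.
Both components vanish, because $\beta \neq \alpha_j$.
As $F_j v_1 \neq 0$ we get $Y^\pm v_1 = 0$, and therefore $E_j w = 0$.

2) For $x \in \m_0$ we have $x(1) = x(K_j^{-1}) = 0$, and so
\[
(e_\gamma x e_\gamma^*)(F_j) = e_\gamma(K_j^{-1}) \, x(F_j) = q^{-(\gamma, \alpha_j)} x(F_j).
\]
The map $x \mapsto e_\gamma x e_\gamma^*$ commutes with the right action of $U_S$ and with the involution.
Hence the same identity holds for all derivations in the module generated by $F_j$ and in its conjugate.
Now the claim follows from 1).
\end{proof}

Note that $0$ is not a weight of $\Omega$, so every element of $\m_0$ with row weight zero lies in $\m_0^2$.

\subsection{Construction of Gaussian functionals}

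Let $b$ be a real linear form and $\Sigma$ a positive semidefinite quadratic form on $\Gamma \otimes \mathbb{R}$.
We define
\[
\psi_{b, \Sigma}(x) := \big( \mathrm{i} \, b(\gamma) - \tfrac{1}{2} \Sigma(\gamma) \big) \eps(x), \qquad x \in \cE_\gamma.
\]
This is the pull-back from $\mathbb{C}[\Gamma]$ of the generating functional of a Brownian motion with drift on the torus dual to $\Gamma$.
It is an invariant Gaussian functional.
There is a second family.

\begin{notation}
Let $J$ be the set of $j \notin S$ such that $\alpha_j$ is orthogonal to $\Gamma$.
For $j \in J$ and $x \in B$ we put
\[
\ell_j(x) := -x(F_j E_j), \qquad \psi_j := \ell_j \circ \bE'.
\]
\end{notation}

\begin{lemma}
\label{lem:psij}
The $\psi_j$ are invariant Gaussian generating functionals, and we have $\psi_j(h_{\omega_i}) = \delta_{ij} q_j^{-1}$ for $i \notin S$.
\end{lemma}

\begin{proof}
As $j \in J$, the left action of $K_j$ on $B$ is trivial.
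Hence evaluation at $E_j$ and at $F_j$ are derivations of $B$ at $\eps$, and $x(E_j F_j) = x(F_j E_j)$.
By \eqref{eq:star} the functional $\ell_j$ is Hermitian.
Expanding $\Delta(F_j E_j)$ and using \eqref{eq:star} again, we find for $x, y \in \m$
\[
\ell_j(x^* y) = \overline{x(E_j)} \, y(E_j) + q_j^{-2} \, \overline{x(F_j)} \, y(F_j).
\]
So $\ell_j$ is a Gaussian generating functional.

The map $\bE'$ preserves $\m^3$.
For $y \in \m$ write $\Delta(y) = y \otimes 1 + \sum_k x_k \otimes y_k$ with $y_k \in \m$.
Since $\varphi_H(y^* y) = 0$, the Cauchy--Schwarz inequality gives $\bE'(y^* y) = \sum_{k, l} \varphi_H(x_k^* x_l) y_k^* y_l$.
The functional $\ell_j$ is non-negative on this element.
Hence $\psi_j$ is a Gaussian generating functional as well, and it is invariant by construction.

Finally $h_{\omega_i}$ is fixed by $\bE'$.
With $z_1 = z_1(\omega_i)$, only one term of $\Delta(F_j E_j)$ contributes to $\ell_j(h_{\omega_i}) = (z_1 z_1^*)(F_j E_j)$.
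It gives $z_1(K_j^{-1}) \overline{z_1(E_j F_j)} = \delta_{ij} q_j^{-1}$.
\end{proof}

\subsection{Classification}

We now show that these two families account for everything.

\begin{lemma}
\label{lem:second-order}
Let $\phi$ be an invariant functional on $B$ which vanishes on $1$, on $\m^3$ and on $h_{\omega_j}$ for all $j \in J$.
Then there is a polynomial $f$ on $\Gamma$ of degree at most two, with $f(0) = 0$, such that $\phi(x) = f(\gamma) \eps(x)$ for $x \in \cE_\gamma$.
\end{lemma}

\begin{proof}
Let us say that $x \in \m_0$ is of type $j$ if it has a row weight in $\pm \alpha_j + \mathbb{Z} S$, where $j \notin S$.
By Proposition \ref{prop:cotangent} such elements span $\m_0$ modulo $\m_0^2$.

Suppose first that $x$ is of type $j \notin J$, and pick $\gamma \in \Gamma$ with $(\gamma, \alpha_j) \neq 0$.
Modulo $\m_0^2$, the element $x$ is a multiple of $e_\gamma x e_\gamma^* - x$, which lies in $\m x + x \m + \m x \m$.
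This gives $x \in \m^2$, and applying the same observation once more we get
\begin{equation}
\label{eq:not-J}
x \in \m_0^2 + \m^3.
\end{equation}

Next we show that $\phi(\m_0^2) = 0$.
The expression $\phi(x y)$ defines a $U_S$-invariant bilinear form on $\Omega$.
By \eqref{eq:not-J} it vanishes when either argument is of type $j \notin J$.
If the types of $x$ and $y$ are in $J$, then the row weight of $x y$ is orthogonal to $\Gamma$, so by invariance $\phi(x y) = 0$ unless this weight is zero.
This leaves the restrictions of the form to $\bar{\Omega}_j \times \Omega_j$ and to $\Omega_j \times \bar{\Omega}_j$, for $j \in J$.

Take $\Q = \Q(\omega_j)$.
For $k > 1$ the weight $\lambda_k - \omega_j$ involves $\alpha_j$, so the class of $\Q^k_1$ is in $\Omega_j$ and that of $\Q^1_k$ is in $\bar{\Omega}_j$.
Modulo $\m_0^3$ the identities \eqref{eq:two} become
\begin{equation}
\label{eq:cycle}
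\sum_{k > 1} \Q^1_k \Q^k_1 \equiv h_{\omega_j} \equiv \sum_{k > 1} \kappa_k \Q^k_1 \Q^1_k.
\end{equation}
As $\psi_j(h_{\omega_j}) \neq 0$, the form $\psi_j(x y)$ is non-zero both on $\bar{\Omega}_j \times \Omega_j$ and on $\Omega_j \times \bar{\Omega}_j$.
By Schur's lemma, on each of these the form $\phi(x y)$ is a multiple of it.
By \eqref{eq:cycle} both multiples are equal to $\phi(h_{\omega_j}) / \psi_j(h_{\omega_j}) = 0$.
Thus $\phi(\m_0^2) = 0$.

Now we show that $\phi(\mathfrak{j}) = 0$.
The last term of \eqref{eq:j} is in $\m^3$, because $1 - e_\gamma^* e_\gamma \in \m_0$ has row weight zero.
So it suffices to consider $x e_\gamma$ with $x \in \m_0$.
If $x$ is in $\m_0^2$ or is of type $j \notin J$, then $x e_\gamma \in \m_0^2 + \m^3$.
If $x$ is of type $j \in J$, then the row weight of $x e_\gamma$ is not in $\Gamma$.
In each case $\phi(x e_\gamma) = 0$.

Therefore $\phi$ comes from a functional on $\mathbb{C}[\Gamma]$ which kills $1$ and the cube of the augmentation ideal.
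This is a function on $\Gamma$ which vanishes at $0$ and has vanishing third differences.
\end{proof}

\begin{remark}
The twisted $2$-cycle attached to $\Q$ in \cite{mat} is $\mathrm{Tr}(K_{2\rho} (2 \Q - 1) \otimes \Q \otimes \Q)$.
Applying $\eps$ to the first leg and projecting the others to $\Omega$, it becomes a multiple of
\[
\sum_{k > 1} \big( \Q^1_k \otimes \Q^k_1 - \kappa_k \Q^k_1 \otimes \Q^1_k \big).
\]
Thus \eqref{eq:cycle} says that the covariance of a Gaussian functional pairs to zero with this cycle.
This is what reduces the number of parameters from two to one for each $j \in J$.
\end{remark}

\begin{proposition}
\label{prop:gaussian}
Every invariant Gaussian generating functional on $B$ can be written uniquely as $\psi_{b, \Sigma} + \sum_{j \in J} c_j \psi_j$ with $c_j \geq 0$.
\end{proposition}

\begin{proof}
Let $\psi$ be such a functional.
As $\psi_{b, \Sigma}$ vanishes on $B_0$, we are forced to take $c_j = q_j \psi(h_{\omega_j})$, which is non-negative by \eqref{eq:two}.
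Lemma \ref{lem:second-order} applies to $\psi - \sum_j c_j \psi_j$.
This functional is Hermitian, so its polynomial has the form $\mathrm{i} b - \frac{1}{2} \Sigma$ for a real linear form $b$ and a real quadratic form $\Sigma$.
The element $(1 - e_\gamma)^* (1 - e_\gamma)$ is fixed by $\bE'$ and killed by $\ell_j$, since $e_\gamma(E_j) = e_\gamma(F_j) = 0$.
The value of $\psi$ on it is therefore $\Sigma(\gamma)$, which shows that $\Sigma \geq 0$.
\end{proof}

\section{Approximation of cocycles}
\label{sec:cocycles}

In this section we show that a cocycle is approximately inner as soon as $\cH_0 = 0$.
We go through the summands of Proposition \ref{prop:decomposition} one at a time.
No invariance is assumed here.

\subsection{The commutative summand}

We begin with $\cH_1$, where the problem reduces to the classical one for abelian groups \cite{gui}.

\begin{lemma}
\label{lem:torus}
Every cocycle $\eta$ with values in $\cH_1$ is approximately inner.
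\end{lemma}

\begin{proof}
Since $\pi(\m_0) = 0$, we have $\eta(\m_0^2) = 0$ and the operators $\pi(e_\gamma)$ are unitary.
Let $x \in \m_0$ have class in $\Omega_j \oplus \bar{\Omega}_j$.
By Proposition \ref{prop:cotangent} we get
\[
\pi(e_\gamma) \eta(x) = \eta(e_\gamma x e_\gamma^*) = q^{-(\gamma, \alpha_j)} \eta(x).
\]
The only possible positive eigenvalue of a unitary is $1$, so $\eta(x)$ is fixed by every $\pi(e_\gamma)$.
As the $e_\gamma$ span $B$ modulo $\mathfrak{j}$, this vector lies in $\cH_0 \cap \cH_1 = 0$.
Hence $\eta$ vanishes on $\m_0$, and then on the ideal $\mathfrak{j}$.

The quotient $B / \mathfrak{j}$ is commutative.
So for $x \in \m$ the operator $\pi(x)$ commutes with $\pi(h)$ and $\pi(x) \eta(h) = \pi(h) \eta(x)$.
With $\xi_n = (\pi(h) + \frac{1}{n})^{-1} \eta(h)$ we obtain
\[
\pi(x) \xi_n = \pi(h) \big( \pi(h) + \tfrac{1}{n} \big)^{-1} \eta(x) \to \eta(x),
\]
because $\pi(h)$ is injective.
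\end{proof}

\subsection{The remaining summands}

Now fix $k \geq 2$.
The first step allows us to use the relation \eqref{eq:normal} inside a cocycle.

\begin{lemma}
\label{lem:vanishing}
Every cocycle $\eta$ with values in $\cH_k$ vanishes on $\mathfrak{i}_k$.
\end{lemma}

\begin{proof}
Both $\pi$ and $\eps$ vanish on $\mathfrak{i}_k$.
So for $y \in \mathfrak{i}_k$ and $x \in B$ we have
\[
\eta(x y) = \pi(x) \eta(y), \qquad \eta(y x) = \eta(y) \eps(x).
\]
By the first identity $\eta(\mathfrak{i}_k)$ is an invariant subspace.
By the second it is finite-dimensional, since $\mathfrak{i}_k$ is finitely generated as a right ideal.
Hence it is zero by part 3) of Proposition \ref{prop:decomposition}.
\end{proof}

\begin{lemma}
\label{lem:cutoff}
Every cocycle $\eta$ with values in $\cH_k$ is approximately inner.
\end{lemma}

\begin{proof}
Write $D = \pi(p_k)$, an injective operator with $0 \leq D \leq 1$.
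For a bounded Borel function $g$ on $(0, \infty)$ which vanishes near $0$, let $\xi(g)$ be the result of applying the bounded operator $D^{-1} g(D)$ to $\eta(p_k)$.
We also write $g^\theta(t) = g(\theta t)$.

Let $x \in B$ be homogeneous and put $\theta = \theta_k(x)$.
Applying $\pi$ and $\eta$ to \eqref{eq:normal} gives
\[
\pi(x) D = \theta D \pi(x), \qquad \pi(x) \eta(p_k) = \theta D \eta(x) + \theta \eps(x) \eta(p_k).
\]
The first relation implies $\pi(x) f(D) = f(\theta D) \pi(x)$ for all bounded Borel functions $f$.
Combining this with the second we obtain
\begin{equation}
\label{eq:shift}
\pi(x) \xi(g) = g^\theta(D) \eta(x) + \eps(x) \xi(g^\theta).
\end{equation}

Let $g_n(t)$ be equal to $1$ for $\log(1/t) \leq n$, to $0$ for $\log(1/t) \geq 2n$, and interpolate linearly in $\log t$ in between.
Then
\[
\pi(x - \eps(x)) \xi(g_n) = g_n^\theta(D) \eta(x) + \eps(x) \xi(g_n^\theta - g_n).
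\]
The first term tends to $\eta(x)$, since $D$ is injective.
So the vectors $\xi(g_n)$ will do, provided the second term tends to zero for every homogeneous $x$.
We may assume $\eps(x) \neq 0$ and $\theta \neq 1$.

In this case both weights of $x$ are equal to some $\gamma \in \Gamma$.
Let $\sigma = \max(\theta, \theta^{-1})$ and choose $e \in \{ e_\gamma, e_\gamma^* \}$ with $\theta_k(e) = \sigma$.
For $m \geq 0$ let $\chi_m$ be the indicator function of $(\sigma^{-m-1}, \sigma^{-m}]$, and put $r_m = \| \xi(\chi_m) \|$.
We have $\chi_m^\sigma = \chi_{m + 1}$, $\eps(e) = 1$ and $\|e\| \leq 1$.
Hence \eqref{eq:shift}, applied to $e$ and $\chi_m$, gives
\[
r_{m + 1} \leq r_m + \| \chi_{m + 1}(D) \eta(e) \|.
\]
The last terms are square summable in $m$.
For $m \geq m_0$ the Cauchy--Schwarz inequality yields
\[
r_m \leq r_{m_0} + \sqrt{m} \, \Big( \sum_{l > m_0} \| \chi_l(D) \eta(e) \|^2 \Big)^{1/2},
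\]
and since $m_0$ is arbitrary we conclude that $r_m^2 = o(m)$.

The function $g_n^\theta - g_n$ is bounded in absolute value by $(\log \sigma)/n$, and it vanishes for $\log(1/t) \geq 2n + \log \sigma$.
Therefore
\[
\| \xi(g_n^\theta - g_n) \|^2 \leq \frac{(\log \sigma)^2}{n^2} \sum_{0 \leq m \leq 1 + 2n / \log \sigma} r_m^2,
\]
which tends to zero as $n \to \infty$.
\end{proof}

\begin{theorem}
\label{thm:inner}
Let $\pi$ be a representation of $\bar{B}$ with $\cH_0 = 0$.
Then every cocycle for $\pi$ is approximately inner.
\end{theorem}

\begin{proof}
The components of a cocycle in $\cH_1, \dots, \cH_N$ are cocycles.
Apply Lemmas \ref{lem:torus} and \ref{lem:cutoff} to them and add the resulting sequences.
\end{proof}

\section{Hunt's formula}
\label{sec:hunt}

In this section we construct the jump part and prove the main theorem.
As in Khintchine's form of the classical formula, the parameter will be a bounded functional, corresponding to the jump measure multiplied by the squared distance.

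\subsection{The jump part}

We say that a positive functional $\mu$ on $\bar{B}$ has \emph{no atom at the counit} if $\cH_0 = 0$ in its GNS representation.
By Proposition \ref{prop:domination}, this means that $h$ acts injectively there.

\begin{proposition}
\label{prop:jump}
Let $\mu$ be a positive functional on $\bar{B}$ with no atom at the counit.

1) For all $z \in \m^2$ the following limit exists:
\[
\nu_\mu(z) := \lim_{s \to 0^+} \mu \big( (h + s)^{-1/2} z (h + s)^{-1/2} \big).
\]

2) The restriction of $\nu_\mu$ to $\m^3$ determines $\mu$.
If this restriction is invariant under $\bE'$, then so is $\mu$.
If $\mu$ is invariant, then $\nu_\mu \circ \bE' = \nu_\mu$ on $\m^2$.

3) Let $\eta$ be a cocycle for a representation with $\cH_0 = 0$.
Then there is a functional $\mu$ as above with $\langle \eta(x), \eta(y) \rangle = \nu_\mu(x^* y)$ for all $x, y \in \m$.
\end{proposition}

\begin{proof}
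1) Let $\pi$ be a representation with $\cH_0 = 0$ and let $x \in \m$.
By Proposition \ref{prop:domination} the operators $\pi(x) (\pi(h) + s)^{-1/2}$ are uniformly bounded.
They converge on the range of $\pi(h)^{1/2}$, which is dense.
So they converge strongly to a bounded operator $R_x$ with $R_x \pi(h)^{1/2} = \pi(x)$.
If $\mu = \langle \zeta, \pi(\cdot) \zeta \rangle$, then for $x, y \in \m$ the limit exists at $x^* y$ and
\begin{equation}
\label{eq:nu}
\nu_\mu(x^* y) = \langle R_x \zeta, R_y \zeta \rangle.
\end{equation}

2) For $x \in B$ we have $h x h \in \m^3$ and $\nu_\mu(h x h) = \mu(h^{1/2} x h^{1/2})$.
This determines the bounded functional $\mu' = \mu(h^{1/2} \cdot h^{1/2})$ on $\bar{B}$.
As $h (h + s)^{-1}$ tends strongly to $1$ in the GNS representation, we recover
\[
\mu(x) = \lim_{s \to 0^+} \mu' \big( (h + s)^{-1/2} x (h + s)^{-1/2} \big).
\]
The claims about invariance follow from these formulae, because $\bE'$ is a bimodule map over the unital $C^*$-algebra generated by $h$.

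3) Choose vectors $\xi_n$ as in Theorem \ref{thm:inner}, and write $h = \sum_i y_i^* y_i$ with $y_i \in \m$.
We have $\| \pi(h)^{1/2} \xi \|^2 = \sum_i \| \pi(y_i) \xi \|^2$ for all $\xi$, so $\pi(h)^{1/2} \xi_n$ is a Cauchy sequence.
Its limit $\zeta$ satisfies $R_x \zeta = \lim_n \pi(x) \xi_n = \eta(x)$ for $x \in \m$.
By \eqref{eq:nu} we can take $\mu = \langle \zeta, \pi(\cdot) \zeta \rangle$.
\end{proof}

To extend $\nu_\mu$ from $\m^2$ to $B$ we subtract a Taylor polynomial.

\begin{notation}
For $x \in \cE_\gamma$ with $\gamma = \sum_a n_a \gamma_a$ we define
\[
\Theta(x) := \bE'(x) - \eps(x) \Big( 1 + \frac{1}{2} \sum_{a = 1}^d n_a (e_{\gamma_a} - e_{\gamma_a}^*) \Big).
\]
\end{notation}

\begin{lemma}
\label{lem:taylor}
The map $\Theta$ takes values in $\m^2$ and commutes with the involution.
Moreover $\Theta(1) = 0$, $\Theta \circ \bE' = \Theta$, and $\Theta = \bE'$ on $\m^2$.
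\end{lemma}

\begin{proof}
Put $\delta_a(x) = n_a \eps(x)$ for $x$ as above.
These are invariant derivations at $\eps$, with $\delta_a(x^*) = -\overline{\delta_a(x)}$.
This gives all the claims except the first.
By Lemma \ref{lem:second-order} any invariant derivation factors through $\mathbb{C}[\Gamma]$, so it is a combination of the $\delta_a$.
The element $\Theta(x)$ is fixed by $\bE'$ and is killed by $\eps$ and by all the $\delta_a$.
If $\delta$ is any derivation at $\eps$, then $\delta \circ \bE'$ is an invariant one, so $\delta(\Theta(x)) = 0$.
Hence $\Theta(x) \in \m^2$.
\end{proof}

\subsection{The main theorem}

We can now put the pieces together.

\begin{theorem}
\label{thm:hunt}
The invariant generating functionals on $B = \mathbb{C}_q[G/H]$ are exactly the functionals
\begin{equation}
\label{eq:hunt}
\psi = \psi_{b, \Sigma} + \sum_{j \in J} c_j \psi_j + \nu_\mu \circ \Theta,
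\end{equation}
where:

1) $b$ is a real linear form and $\Sigma$ a positive semidefinite quadratic form on $\Gamma \otimes \mathbb{R}$,

2) the $c_j$ are non-negative numbers,

3) $\mu$ is an invariant positive functional on $\bar{B}$ with no atom at the counit.

\noindent
These data are uniquely determined by $\psi$, and $\nu_\mu \circ \Theta$ is a purely non-Gaussian generating functional.
The same data classify the equivariant Markov semigroups on $\bar{B}$.
\end{theorem}

\begin{proof}
Let $\mu$ be as in 3).
By Lemma \ref{lem:taylor} and Proposition \ref{prop:jump}, the functional $\nu_\mu \circ \Theta$ is Hermitian and invariant, vanishes at $1$ and agrees with $\nu_\mu$ on $\m^2$.
By \eqref{eq:nu} it is a generating functional.
Since $R_{y x} = \pi(y) R_x$, the representation attached to it embeds in the GNS representation of $\mu$, so it is purely non-Gaussian.
Together with Lemma \ref{lem:psij}, this shows that \eqref{eq:hunt} always defines an invariant generating functional.
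It agrees with $\nu_\mu$ on $\m^3$, hence it determines $\mu$.
It then determines $b$, $\Sigma$ and the $c_j$ by Proposition \ref{prop:gaussian}.

Conversely, let $\psi$ be an invariant generating functional, with cocycle $\eta$ as in \eqref{eq:triple}.
Let $\eta_0$ be the component of $\eta$ in $\cH_0$.
Applying part 3) of Proposition \ref{prop:jump} to $\eta - \eta_0$, we find $\mu$ with no atom at the counit such that
\[
\psi(x^* y) = \langle \eta_0(x), \eta_0(y) \rangle + \nu_\mu(x^* y), \qquad x, y \in \m.
\]
As $\eta_0$ vanishes on $\m^2$, we have $\psi = \nu_\mu$ on $\m^3$.
Hence $\mu$ is invariant, by part 2) of the same proposition.
The difference $\psi - \nu_\mu \circ \Theta$ is then Hermitian and invariant, vanishes on $1$ and $\m^3$, and takes the value $\| \eta_0(x) \|^2$ at $x^* x$ for $x \in \m$.
So it is an invariant Gaussian generating functional, and Proposition \ref{prop:gaussian} gives \eqref{eq:hunt}.
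The last claim is Proposition \ref{prop:markov}.
\end{proof}

\section{Groups and flag manifolds}
\label{sec:examples}

In this section we look at the two extreme choices of $\Gamma$, for which the Gaussian parts are of quite different kinds.

\subsection{Quantum groups}

Take $S = \emptyset$ and let $\Gamma$ contain the root lattice.
Then $H$ is a central subgroup, and $G/H$ runs through all compact connected groups with the same Lie algebra as $G$.
Every functional on $B$ is invariant and $J$ is empty.
Theorem \ref{thm:hunt} therefore reduces to the theorem of the introduction, and in particular gives the following.

\begin{corollary}
On the $q$-deformation of a compact connected semisimple Lie group, every generating functional has a Lévy--Khintchine decomposition.
Moreover every cocycle for a representation with $\cH_0 = 0$ satisfies \eqref{eq:triple} for some generating functional.
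\end{corollary}

\begin{proof}
The decomposition is \eqref{eq:hunt}.
For the second claim take $\nu_\mu \circ \Theta$, with $\mu$ given by part 3) of Proposition \ref{prop:jump}.
\end{proof}

\subsection{Quantum flag manifolds}

Now take $\Gamma = 0$.
Then $J$ is the complement of $S$, the terms $b$ and $\Sigma$ are absent, $h = h_{\Lambda_S}$ and $\Theta(x) = \bE'(x) - \eps(x)$.

\begin{corollary}
The equivariant Markov semigroups on the quantum flag manifold $G/L_S$ correspond bijectively to the pairs $((c_j)_{j \notin S}, \mu)$ as in Theorem \ref{thm:hunt}.
For the full flag manifold, the generators of the Gaussian ones are exactly the operators
\[
x \mapsto - \sum_j c_j F_j E_j \triangleright x, \qquad c_j \geq 0.
\]
\end{corollary}

\begin{proof}
The first claim is a case of Theorem \ref{thm:hunt}.
For $S = \emptyset$ the functionals $\ell_j$ are supported in row weight zero, so $\psi_j = \ell_j$.
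The generator is then given by Proposition \ref{prop:markov}.
\end{proof}

On the classical manifold $G/T$ the invariant diffusions depend on one parameter for each positive root.
We see that only those of the simple roots survive the deformation.
On a quantum Grassmannian there is a single non-trivial Gaussian semigroup, up to rescaling time.

\begin{example}
Consider the quantum $2$-sphere, where $\mathfrak{g} = \mathfrak{sl}(2)$.
The range of $\bE'$ in $\bar{B}$ is generated by $1$ and $h$, and the spectrum of $h$ is $\{ q^{2n} \}_{n \geq 0} \cup \{0\}$.
The invariant element of spin $l$ with counit $1$ is $P_l(h)$, where $P_l$ is a little $q$-Legendre polynomial, see \cite[Chapter 4]{klsc}.
An invariant $\mu$ with no atom at the counit is a summable sequence of masses $\mu_n \geq 0$ at the points $q^{2n}$.
Write $[n]_q = (q^n - q^{-n})/(q - q^{-1})$.
The equivariant Markov semigroups are then exactly those whose generator acts on the spin $l$ component by
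\[
- c \, [l]_q [l + 1]_q - \sum_{n \geq 0} \mu_n \frac{1 - P_l(q^{2n})}{q^{2n}},
\]
for some $c \geq 0$ and some such sequence $(\mu_n)$.
\end{example}

\end{document}
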